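\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\capac}{\mathrm{cap}}
\newcommand{\CHG}{\mathrm{CHG}}
\newcommand{\EVEN}{\mathrm{EVEN}}
\newcommand{\NEVE}{\overline{\mathrm{EVEN}}}
\newcommand{\osqr}{^{\otimes 2}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\tr}[1]{#1^{\mathtt{t}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Equality of the Capacities of the $2$-Dimensional Charge(3) and Even Constraints using Rayleigh Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $2$-dimensional charge(3) and even constraints are shown to have the same capacity, as conjectured by Chan and Rechnitzer (\emph{IEEE Trans.\ Inform.\ Theory}, 2014). The proof uses the symmetric transfer matrices and finite-memory test vectors of Louidor and Marcus, together with a chessboard estimate. It lowers the upper bound on the charge(3) capacity from $0.5329$ to $0.4453$. It also shows that the numbers of periodic arrays of the two constraints agree up to a factor of $2$ and an exponentially small relative error, and that their measures of maximal entropy correspond. Additionally, a conjecture of Federbush and Friedland on matchings in subsets of $\ZZ^D$ is deduced from the same estimate.
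\end{abstract}
\begin{center}
{\bf Index-terms:} Capacity, charge constraint, dimers, min-max principle, reflection positivity.
\end{center}

\section{Introduction.}
\label{sec:intro}
A {\em $1$-dimensional constraint} over a finite alphabet $\Sigma$ consists of the words that can be read along paths in some finite directed graph with edge labels in $\Sigma$. Two examples concern us. A binary word belongs to $\EVEN$ if every run of $0$'s enclosed by two $1$'s has even length. A word over $\{+1,-1\}$ belongs to the charge constraint $\CHG(b)$ if every block of consecutive letters has its sum in $[-b,b]$.

For constraints $S_1,\ldots,S_D$ over $\Sigma$, the {\em axial product} $S=S_1\otimes\cdots\otimes S_D$ is the set of finite $D$-dimensional arrays whose rows in direction $i$ lie in $S_i$, for every $i$. If all the factors equal $T$, we write $T^{\otimes D}$. Let $N_n(S)$ count the arrays of $S$ with all sides $n$. The {\em capacity} of $S$ is
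$$
\capac(S)=\lim_{n\to\infty}\frac{\log N_n(S)}{n^D},
$$
where $\log=\log_2$; the limit exists by subadditivity. For $D\ge2$ few capacities are known exactly. One known value is $\capac(\CHG(2)^{\otimes D})=2^{-D}$~\cite{LM}, which makes $b=3$ the first unsolved charge constraint.

Calkin and Wilf~\cite{CW} bounded the capacity of the hard-square constraint by exploiting the symmetry of its transfer matrices. Louidor and Marcus~\cite{LM} obtained symmetric matrices for $\EVEN\osqr$ and $\CHG(b)\osqr$ as well, by passing from words to the paths that generate them. They also sharpened the lower bounds by evaluating Rayleigh quotients on test vectors of finite memory. Their results include
$$
0.4402\le\capac(\EVEN\osqr)\le0.4453,\qquad 0.4222\le\capac(\CHG(3)\osqr)\le0.5329.
$$
Chan and Rechnitzer~\cite{CR} then used test vectors built from corner transfer matrices. Their numerical results led them to conjecture that these two capacities are equal~\cite[Conjecture~1]{CR}. They proved that $\capac(\CHG(3)\osqr)\ge\capac(\EVEN\osqr)$. They also observed that a charge(3) array splits into sites governed by the even constraint and sites governed by the dimer constraint, and used this in a heuristic argument for the reverse inequality. What was missing is a bound on the entropy of an arbitrary interleaving of the two kinds of sites.

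Our results are as follows.
\begin{enumerate}
\item We prove the conjecture: $\capac(\CHG(3)\osqr)=\capac(\EVEN\osqr)$ (Theorem~\ref{thm:main}).
\item We prove two stronger forms of it, for periodic arrays and for measures of maximal entropy (Theorems~\ref{thm:torus} and~\ref{thm:mme}).
\item In every dimension, we determine the capacity of an axial product of unions of symmetric constraints in terms of the members of the unions (Theorem~\ref{thm:union}). This reduces $\CHG(b)^{\otimes D}$ to $\lfloor D/2\rfloor+1$ simpler constraints.
\item We deduce the conjecture of Federbush and Friedland~\cite{FF} that no subset of $\ZZ^D$ has a larger monomer-dimer entropy than the whole lattice (Theorem~\ref{thm:FF}).
\end{enumerate}
The conjecture of~\cite{CR} concerns $D=2$. We do not decide whether the same equality holds for $D\ge3$.

The inequality of Section~\ref{sec:sites} is a form of the chessboard estimate of Fr\"ohlich, Israel, Lieb and Simon~\cite{FILS}. We include its proof because we need it with free boundaries. The use of symmetry to compare free and periodic boundaries goes back to~\cite{CW,Friedland}, and the sorting of the rows of an array by phase appears, for $\CHG(2)$, in~\cite{LM}.

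\section{Framework.}
\label{sec:framework}
Write $[n]=\{0,1,\ldots,n-1\}$. A labeled graph on a vertex set $Q$ is described by matrices $M^\sigma$, $\sigma\in\Sigma$, where $M^\sigma(x,y)$ counts the edges from $x$ to $y$ labeled $\sigma$. The graph is {\em lossless} if a path is determined by its endpoints and its word. It is {\em symmetric} if every $M^\sigma$ is symmetric; this is called ``symmetric as a labeled graph'' in~\cite{LM}. We call a constraint {\em symmetric} if it is presented by a lossless symmetric graph.

The constraint $\EVEN$ is symmetric. It is presented on $Q=\{0,1\}$ by
\begin{equation}
\label{eq:even}
M^0=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad M^1=\begin{pmatrix}1&0\\0&0\end{pmatrix}.
\end{equation}
A path in this graph groups the $0$'s of its word into adjacent pairs, and it visits the vertex $1$ exactly between the two members of a pair. For a binary constraint $S$, let $\overline S$ be obtained by exchanging the letters $0$ and $1$. If $S$ is symmetric, then so is $\overline S$.

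We use two standard facts from matrix analysis~\cite{Bhatia}. The first is the min-max principle: the largest eigenvalue $\lambda(T)$ of a real symmetric matrix $T$ satisfies
\begin{equation}
\label{eq:minmax}
\lambda(T)\ge\frac{\tr{\psi}T\psi}{\tr{\psi}\psi}\qquad\mbox{for all real }\psi\ne0.
\end{equation}
The second is H\"older's inequality for Schatten norms. If $n$ is even, $T_0,\ldots,T_{n-1}$ are real symmetric matrices of the same order, and $B$ is a matrix of that order with operator norm $\|B\|$, then
\begin{equation}
\label{eq:holder}
|\Tr(T_0T_1\cdots T_{n-1}B)|\le\|B\|\prod_{j\in[n]}\left(\Tr\,T_j^n\right)^{1/n}.
\end{equation}
Here symmetry and the evenness of $n$ make $\Tr\,T_j^n$ the sum of the $n$th powers of the singular values of $T_j$.

\section{Arrays with symmetric site weights.}
\label{sec:sites}
In this section we bound an inhomogeneous partition function by homogeneous ones. Fix an even integer $n\ge4$ and a set $Q$ of $q$ {\em states}. The elements of $[n]^D$ are called {\em sites}. Each row, in each direction, carries $n+1$ {\em links}: one before its first site, one between each two consecutive sites, and one after its last site. Every direction is declared either {\em open} or {\em closed}. In a closed direction, the first and last links of each row are identified.

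A {\em site weight} is a nonnegative function $W(x_1,y_1;\ldots;x_D,y_D)$ of $2D$ states. The arguments $x_i$ and $y_i$ stand for the states of the links before and after a site in direction $i$. We call $W$ {\em symmetric} if, for each $i$, it is unchanged when $x_i$ and $y_i$ are exchanged.

Let $\bW=(W_v)_{v\in[n]^D}$ be a family of site weights, and let $I$ be the set of open directions. Define $Z_I(\bW)$ as the sum, over all assignments of states to the links, of $\prod_vW_v$. We write $Z^{\rm o}$ when all directions are open and $Z^{\rm c}$ when all are closed. A single weight $W$ also denotes the constant family.

\begin{theorem}
\label{thm:chess}
If every $W_v$ is symmetric, then
$$
Z^{\rm c}(\bW)\le\prod_{v\in[n]^D}Z^{\rm c}(W_v)^{1/n^D}
\quad\mbox{and}\quad
Z^{\rm o}(\bW)\le q^{Dn^{D-1}}\prod_{v\in[n]^D}Z^{\rm c}(W_v)^{1/n^D}.
$$
\end{theorem}
\begin{proof}
Fix $I$ and a direction $i$. For $j\in[n]$, the $j$th {\em layer} is the set of sites with $v_i=j$. Let $T_j$ be the matrix of order $q^{n^{D-1}}$ defined as follows. Its row index gives the states of the links in direction $i$ before the layer, and its column index gives those after the layer. The entry is the sum, over the states of the layer's links in the other directions, of the product of $W_v$ over the layer. Since the weights are symmetric, $T_j$ is symmetric.

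We have $Z_I(\bW)=\Tr(T_0\cdots T_{n-1}B)$, where $B$ is the identity if $i\notin I$ and the all-ones matrix if $i\in I$. Thus $\|B\|$ is $1$ or $q^{n^{D-1}}$, respectively. Let $\bW^{i,j}$ be the family obtained by copying layer $j$ into all $n$ layers. Then $\Tr\,T_j^n=Z_{I\setminus\{i\}}(\bW^{i,j})$, and~(\ref{eq:holder}) gives
$$
Z_I(\bW)\le\|B\|\prod_{j\in[n]}Z_{I\setminus\{i\}}(\bW^{i,j})^{1/n}.
$$
Apply this inequality for $i=1$, then to each resulting factor for $i=2$, and so on. The factor reached by the choices $j=v_1,\ldots,v_D$ is $Z^{\rm c}(W_v)$, and its exponent is $n^{-D}$. At each stage the exponents sum to $1$, so each open direction contributes the factor $q^{n^{D-1}}$ exactly once.
\end{proof}

\section{Axial products of unions of symmetric constraints.}
\label{sec:unions}
Suppose that for each direction $i$ we have
$$
S_i=S_{i,0}\cup\cdots\cup S_{i,r-1},
$$
where every $S_{i,a}$ is a symmetric constraint. We call the index $a$ a {\em phase}. Let $M_{i,a}^\sigma$ be the matrices of a lossless symmetric presentation of $S_{i,a}$. After adding isolated vertices, we may assume that all these graphs have the same vertex set $Q$, of size $q$. For $\ba=(a_1,\ldots,a_D)\in[r]^D$, put
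$$
S_\ba=S_{1,a_1}\otimes\cdots\otimes S_{D,a_D},\qquad
W_\ba=\sum_{\sigma\in\Sigma}\prod_{i=1}^DM_{i,a_i}^\sigma(x_i,y_i),\qquad
Z_n(\ba)=Z^{\rm c}(W_\ba).
$$
Each $W_\ba$ is a symmetric site weight.

A {\em phase assignment} $A$ chooses a phase for every row of $[n]^D$, in every direction. Let $A(v)\in[r]^D$ list the phases of the $D$ rows through $v$, and let $\bW_A=(W_{A(v)})_v$. Expanding the sums over $\sigma$ shows that $Z^{\rm o}(\bW_A)$ counts the arrays in $\Sigma^{[n]^D}$ together with a choice, for every row, of a path generating it in the graph assigned to that row. The same holds for $Z^{\rm c}(\bW_A)$, with closed paths.

Let $N(A)$ be the number of arrays in which every row satisfies the constraint assigned to it by $A$. Then $N(A)\le Z^{\rm o}(\bW_A)$, so Theorem~\ref{thm:chess} yields
\begin{equation}
\label{eq:NA}
N(A)\le q^{Dn^{D-1}}\prod_{v\in[n]^D}Z_n(A(v))^{1/n^D}.
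\end{equation}

\begin{proposition}
\label{prop:periodic}
For every $\ba$, $n^{-D}\log Z_n(\ba)\to\capac(S_\ba)$ as $n\to\infty$ through even values.
\end{proposition}
\begin{proof}
For the constant assignment, (\ref{eq:NA}) reads $N_n(S_\ba)\le q^{Dn^{D-1}}Z_n(\ba)$. In a lossless graph a word is generated by at most $q$ closed paths. There are $Dn^{D-1}$ rows, so also $Z_n(\ba)\le q^{Dn^{D-1}}N_n(S_\ba)$.
\end{proof}

\begin{theorem}
\label{thm:union}
With the notation above,
$$
\capac(S_1\otimes\cdots\otimes S_D)=\max_{\ba\in[r]^D}\capac(S_\ba).
$$
\end{theorem}
\begin{proof}
Let $S$ be the product on the left. It contains every $S_\ba$, which gives one inequality. For the other, each array of $S$ with all sides $n$ is counted by $N(A)$ for at least one of the $r^{Dn^{D-1}}$ assignments $A$. By~(\ref{eq:NA}),
$$
N_n(S)\le(rq)^{Dn^{D-1}}\max_\ba Z_n(\ba),
$$
and the claim follows from Proposition~\ref{prop:periodic}.
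\end{proof}

\begin{remark}
Invariance under reversal of words is not a sufficient hypothesis. Let the horizontal rows lie in $\{0\}^*\cup\{1\}^*$, and let the columns alternate between $0$ and $1$. The product has arrays of all sizes, but once the horizontal phase is fixed there is no array of height $2$.
\end{remark}

\section{The charge(3) constraint.}
\label{sec:charge}
We first put the charge constraints in the form required by Section~\ref{sec:unions}. For an array or word $\Gamma$ over $\{+1,-1\}$, define the binary array $\widetilde\Gamma$ by
$$
(-1)^{\widetilde\Gamma_v}=(-1)^{v_1+\cdots+v_D}\,\Gamma_v .
$$
Let $F_b$ be the constraint presented by the graph on $\{0,\ldots,b\}$ that has, for each $l\in[b]$, an edge from $l$ to $l+1$ and an edge from $l+1$ to $l$, both labeled $l\bmod2$. This graph is symmetric. It is lossless because the edges leaving a vertex have distinct labels.

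\begin{lemma}
\label{lem:stagger}
The map $\Gamma\mapsto\widetilde\Gamma$ is a size-preserving bijection from $\CHG(b)^{\otimes D}$ onto $(F_b\cup\overline{F_b})^{\otimes D}$. Moreover, $F_3=\EVEN$.
\end{lemma}
\begin{proof}
A word $w=w_0w_1\ldots$ lies in $\CHG(b)$ if and only if $w_j=c_{j+1}-c_j$ for some walk $(c_j)$ on $\{0,\ldots,b\}$ with steps $\pm1$. Such a walk has $c_j\equiv c_0+j\pmod2$. So if step $j$ joins $l$ and $l+1$, in either direction, then $(-1)^jw_j=(-1)^{l+c_0}$. Hence $\widetilde w$ is the word of $F_b$ generated by the walk when $c_0$ is even, and is the complement of that word when $c_0$ is odd.

Every walk occurs in this way. Also, $\CHG(b)$ is closed under negation, and negating $w$ complements $\widetilde w$. Therefore the words $\widetilde w$ form exactly the set $F_b\cup\overline{F_b}$. This set is closed under complement, and each row of $\widetilde\Gamma$ is $\widetilde w$ or its complement, where $w$ is the corresponding row of $\Gamma$. The first assertion follows.

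For $b=3$, send the vertices $1,2$ to the vertex $0$ of the graph~(\ref{eq:even}), and the vertices $0,3$ to its vertex $1$. The edges leaving each vertex are then mapped bijectively, with their labels, to the edges leaving its image. So the two graphs generate the same words.
\end{proof}

Capacity is unchanged by permuting the directions or complementing all the letters. Lemma~\ref{lem:stagger} and Theorem~\ref{thm:union} therefore give the following.

\begin{corollary}
\label{cor:allD}
For all positive integers $b$ and $D$,
$$
\capac(\CHG(b)^{\otimes D})=\max_{0\le k\le D/2}\capac\left(F_b^{\otimes(D-k)}\otimes\overline{F_b}^{\,\otimes k}\right).
$$
\end{corollary}

From now until Section~\ref{sec:FF} we take $b=3$ and $D=2$, and we speak of rows and columns. Phase $0$ is $\EVEN$, presented by~(\ref{eq:even}), and phase $1$ is $\NEVE$. Put
$$
Z_n^{=}=Z_n(0,0)=Z_n(1,1),\qquad Z_n^{\ne}=Z_n(0,1)=Z_n(1,0).
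$$
Two capacities compete in Corollary~\ref{cor:allD}. We compute one exactly and bound the other from below.

\subsection{Unequal phases.}
The appearance of dimers in the next lemma was noticed in~\cite{CR}. Let $G=0.91596\ldots$ be Catalan's constant.

\begin{lemma}
\label{lem:dimer}
$\capac(\EVEN\otimes\NEVE)=\log e^{G/\pi}<\log1.339$.
\end{lemma}
\begin{proof}
Give the columns phase $0$ and the rows phase $1$. A choice of closed paths for the columns groups the $0$'s of an array into vertical pairs, and a choice for the rows groups its $1$'s into horizontal pairs. The result is a dimer covering of the $n\times n$ torus, and every covering arises exactly once. So $Z_n^{\ne}$ is the number of these coverings. By Kasteleyn's theorem~\cite{Kasteleyn}, $n^{-2}\ln Z_n^{\ne}\to G/\pi$ along even $n$, and Proposition~\ref{prop:periodic} gives the equality. Finally, $G/\pi<0.2917<\ln1.339$.
\end{proof}

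\subsection{Equal phases.}
Better bounds than the next one were found by computer in~\cite{LM,CR}. We give an instance of the method of~\cite{LM} that can be checked by hand.

\begin{lemma}
\label{lem:rayleigh}
$\capac(\EVEN\osqr)>\log1.34$.
\end{lemma}
\begin{proof}
Call a subset of $[m]$ {\em paired} if each of its maximal runs of consecutive integers has even length. Let $T_m$ be the symmetric matrix indexed by the subsets of $[m]$, with $T_m(U,U')=1$ if $U\cap U'=\emptyset$ and $U\cup U'$ is paired, and $T_m(U,U')=0$ otherwise.

A walk $U_0,\ldots,U_m$ in the graph of $T_m$ defines an $m\times m$ binary array whose $j$th row has its $0$'s on $U_j\cup U_{j+1}$. The rows of this array satisfy $\EVEN$. So do the columns: the indicators of $i\in U_j$, for $j=0,\ldots,m$, form a path in~(\ref{eq:even}) generating column $i$. The array and $U_0$ determine the walk, and there are at least $\lambda(T_m)^m$ walks. Hence $N_m(\EVEN\osqr)\ge2^{-m}\lambda(T_m)^m$, and
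\begin{equation}
\label{eq:strip}
\capac(\EVEN\osqr)\ge\limsup_{m\to\infty}\frac{\log\lambda(T_m)}m.
\end{equation}

We apply~(\ref{eq:minmax}) to the test vector of memory $1$
$$
\psi_m(U)=s^{|U|}\,t^{|\{i\,:\,i,\,i+1\in U\}|},\qquad s=\frac12,\quad t=\frac85,
$$
and evaluate both terms of the quotient in the horizontal direction. The denominator is
$$
\tr{\psi_m}\psi_m=\begin{pmatrix}1&s\end{pmatrix}R^{m-1}\begin{pmatrix}1\\s\end{pmatrix},\qquad
R=\begin{pmatrix}1&s\\s&s^2t^2\end{pmatrix}=\begin{pmatrix}1&0.5\\0.5&0.64\end{pmatrix}.
$$
Since $(1.352-1)(1.352-0.64)=0.250624>0.25$, we have $\lambda(R)<1.352$. Thus $\tr{\psi_m}\psi_m=O(1.352^m)$.

The numerator $\alpha_m=\tr{\psi_m}T_m\psi_m$ is a sum over the paired sets $U\cup U'$. Summing over the ways of dividing a run of length $\ell$ between $U$ and $U'$ gives the factor $2s^\ell(1+t)^{\ell-1}$. Append one unoccupied position after $[m]$. The $m+1$ positions then split uniquely into blocks, each made of a possibly empty run of even length followed by one unoccupied position. Therefore, with $\alpha_0=1$,
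$$
\sum_{m\ge0}\alpha_mz^{m+1}=\sum_{k\ge1}f(z)^k,
$$
where
$$
f(z)=z+\sum_{j\ge1}2s^{2j}(1+t)^{2j-1}z^{2j+1}=z+\frac{1.3\,z^3}{1-1.69\,z^2}.
$$
Since $(1.813-1)(1.813^2-1.69)=1.2983\ldots<1.3$, we have $f(1/1.813)>1$. So the series diverges at $z=1/1.813$, and $\limsup_m\alpha_m^{1/m}\ge1.813$.

By~(\ref{eq:minmax}) and~(\ref{eq:strip}), the capacity is at least $\log(1.813/1.352)$, which exceeds $\log1.34$.
\end{proof}

\begin{remark}
The memory in the test vector matters. With $t=1$ the quotient grows at the rate $(1+\sqrt{1+16s^2})/(2+2s^2)$, whose maximum is $4/3$. This is less than $e^{G/\pi}=1.3385\ldots$.
\end{remark}

By Lemmas~\ref{lem:dimer} and~\ref{lem:rayleigh},
\begin{equation}
\label{eq:gap}
\Delta=\capac(\EVEN\osqr)-\capac(\EVEN\otimes\NEVE)>0.
\end{equation}
So for $b=3$ and $D=2$ the maximum in Corollary~\ref{cor:allD} is attained at $k=0$. This proves the conjecture of Chan and Rechnitzer.

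\begin{theorem}
\label{thm:main}
$\capac(\CHG(3)\osqr)=\capac(\EVEN\osqr)$.
\end{theorem}

\section{Numerical consequences.}
By Theorem~\ref{thm:main}, any bound for one of the two constraints holds for the other. Table~\ref{tbl:bounds} shows the effect for $\CHG(3)\osqr$: the interval containing its capacity becomes more than $20$ times shorter. The lower bound comes from~\cite[Theorem~5]{CR}. The two upper bounds are those of~\cite[Table~1]{LM} for $\CHG(3)\osqr$ and $\EVEN\osqr$. None of these computed values is used in our proofs.

\begin{table}[ht]
\caption{Bounds on $\capac(\CHG(3)\osqr)$.}
\label{tbl:bounds}
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Lower bound & Previous upper bound & New upper bound\\
\hline
$0.44104$ & $0.5328488954$ & $0.4452873312$\\
\hline
\end{tabular}
\end{center}
\end{table}

\section{Periodic arrays and measures of maximal entropy.}
\label{sec:stronger}
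The strict inequality~(\ref{eq:gap}) shows that a typical charge(3) array is an even array multiplied by a checkerboard of signs. We make this precise in two ways.

For a $2$-dimensional constraint $S$, let $X(S)$ be the set of configurations on $\ZZ^2$ whose finite subarrays all lie in $S$. Let $P_n(S)$ count the elements of $X(S)$ with period $n$ in both directions. The entropy of a shift-invariant probability measure $\mu$ on $X(S)$ is $h(\mu)=\lim_nn^{-2}H(x|_{[n]^2})$, where $x$ has law $\mu$ and $H$ is Shannon entropy in bits. A {\em measure of maximal entropy} is one that maximizes $h$.

\begin{theorem}
\label{thm:torus}
There is a constant $c>0$ such that, for even $n$,
$$
P_n(\CHG(3)\osqr)=\left(2+O(e^{-cn})\right)P_n(\EVEN\osqr).
$$
\end{theorem}

\begin{theorem}
\label{thm:mme}
Let $x$ be distributed according to a measure of maximal entropy on $X(\CHG(3)\osqr)$. Then almost surely there are a unique sign $\varepsilon$ and a unique $y\in X(\EVEN\osqr)$ such that
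\begin{equation}
\label{eq:xy}
x_{i,j}=\varepsilon\,(-1)^{i+j+y_{i,j}}\qquad\mbox{for all }(i,j)\in\ZZ^2,
\end{equation}
and the law of $y$ has maximal entropy. Conversely, if the law of $y$ has maximal entropy and $\varepsilon$ is an independent uniform sign, then the law of the configuration~(\ref{eq:xy}) has maximal entropy.
\end{theorem}

Both proofs use the following observation. Let $x\in X(\CHG(3)\osqr)$, and consider a bi-infinite row or column of $\widetilde x$. By Lemma~\ref{lem:stagger}, each of its finite blocks lies in $\EVEN\cup\NEVE$. Both constraints are closed under taking subwords, so one of them contains all the blocks. Thus every row and column of $\widetilde x$ has phase $0$, phase $1$, or both.

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
An $n$-periodic sequence satisfying $\EVEN$ corresponds to exactly one closed path of length $n$ in~(\ref{eq:even}) if it contains a $1$, and to exactly two otherwise. Hence $Z_n^=-P_n(\EVEN\osqr)$ is nonnegative, and it is at most the contribution to $Z_n^=$ of the arrays having an all-zero row or column.

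To force a given row or column to be all zero, replace $W_{(0,0)}$ at its $n$ sites by the symmetric weight $W'=M^0(x_1,y_1)M^0(x_2,y_2)$. We have $Z^{\rm c}(W')=4^n$, so Theorem~\ref{thm:chess} gives
$$
0\le Z_n^=-P_n(\EVEN\osqr)\le2n\cdot4\,(Z_n^=)^{1-1/n}.
$$
By Proposition~\ref{prop:periodic} and Lemma~\ref{lem:rayleigh}, $(Z_n^=)^{1/n}$ grows exponentially in $n$. Therefore, for some $c>0$,
\begin{equation}
\label{eq:PE}
P_n(\EVEN\osqr)=\left(1+O(e^{-cn})\right)Z_n^=.
\end{equation}

Next put $\rho=(Z_n^{\ne}/Z_n^=)^{1/n^2}$. By Proposition~\ref{prop:periodic}, $\rho$ tends to $2^{-\Delta}<1$; take $n$ so large that $\rho<1$. Suppose that an assignment $A$ gives phase $1$ to $k$ rows and $l$ columns. The number of sites at which the two phases differ is
$$
u(k,l)=k(n-l)+l(n-k),
$$
and Theorem~\ref{thm:chess} gives $Z^{\rm c}(\bW_A)\le Z_n^=\rho^{u(k,l)}$. If $x$ is $n$-periodic, then so is $\widetilde x$, and $\widetilde x$ is counted by $Z^{\rm c}(\bW_A)$ for some $A$. Thus
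$$
P_n(\CHG(3)\osqr)\le Z_n^=\sum_{k,l=0}^n\binom nk\binom nl\rho^{u(k,l)}.
$$
Let $k'=\min(k,n-k)$ and $l'=\min(l,n-l)$. Then $u(k,l)\ge nk'$ and $u(k,l)\ge nl'$, so $u(k,l)\ge n(k'+l')/2$. The four terms with $k'=l'=0$ add up to $2+2\rho^{n^2}$. The remaining terms add up to at most $4(1+\rho^{n/2})^{2n}-4$, which is exponentially small. With~(\ref{eq:PE}), and a smaller $c$ if necessary, this proves the upper bound.

For the lower bound, count the periodic $\widetilde x$ in which all rows and columns have phase $0$, and those in which they all have phase $1$. Each class has $P_n(\EVEN\osqr)$ members. A member of both has columns of phase $0$ and rows of phase $1$, so there are at most $Z_n^{\ne}=\rho^{n^2}Z_n^=$ of these. Hence $P_n(\CHG(3)\osqr)\ge2P_n(\EVEN\osqr)-\rho^{n^2}Z_n^=$, and~(\ref{eq:PE}) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mme}]
Let $h^*$ be the common capacity. By~(\ref{eq:PE}), Proposition~\ref{prop:periodic} and Theorem~\ref{thm:torus}, the periodic configurations of both constraints grow at the rate $h^*$. So both shift spaces have topological entropy $h^*$, and by the variational principle this is the maximal entropy of an invariant measure on either.

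Call a site {\em good} for $x$ if the row and the column of $\widetilde x$ through it each have exactly one phase, and these phases agree. A unit shift of $x$ shifts $\widetilde x$ and complements it, so it carries good sites to good sites. Let $\mu$ be an invariant measure on $X(\CHG(3)\osqr)$, and let $\beta$ be the probability that the origin is not good. We claim that
\begin{equation}
\label{eq:penalty}
h(\mu)\le h^*-\tfrac12\beta\Delta.
\end{equation}

Sample $x$ from $\mu$, and define a random assignment $A$ on $[n]^2$ as follows. Each row and column receives a phase of the corresponding bi-infinite line of $\widetilde x$, chosen by an independent fair coin when there are two. Let $\theta$ be the fraction of sites of $[n]^2$ at which the two assigned phases differ. At a site that is not good they differ with conditional probability at least $1/2$, so $\mathbb E\theta\ge\beta/2$. The assignment takes at most $2^{2n}$ values, and given $A$ the array $x|_{[n]^2}$ takes at most $N(A)$ values. By~(\ref{eq:NA}) with $q=2$,
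$$
H(x|_{[n]^2})\le2n+\mathbb E\log N(A)\le4n+\log Z_n^=-(\mathbb E\theta)\log\frac{Z_n^=}{Z_n^{\ne}}.
$$
Dividing by $n^2$ and using Proposition~\ref{prop:periodic}, we obtain~(\ref{eq:penalty}).

If $h(\mu)=h^*$, then $\beta=0$, so almost surely all sites are good. Every row meets every column, so all rows and columns then have the same single phase. Hence exactly one of $\widetilde x$ and its complement lies in $X(\EVEN\osqr)$. Calling it $y$, we get~(\ref{eq:xy}) and the uniqueness. The map $x\mapsto y$ commutes with shifts, so the law of $y$ is invariant. Given the single bit $\varepsilon$, the arrays $x|_{[n]^2}$ and $y|_{[n]^2}$ determine each other. So the law of $y$ has entropy $h^*$.

For the converse, the configuration~(\ref{eq:xy}) lies in $X(\CHG(3)\osqr)$ by Lemma~\ref{lem:stagger}. A unit shift of it amounts to shifting $y$ and reversing $\varepsilon$, so its law is invariant. Its entropy equals that of $y$, for the same reason as before.
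\end{proof}

\section{Matchings in subsets of the lattice.}
\label{sec:FF}
For $p\in[0,1]$, let $\lambda_D(p)$ be the monomer-dimer entropy of $\ZZ^D$ at dimer density $p$, in natural logarithms. We use the following results of Hammersley~\cite{Hammersley}, recalled in~\cite{FF}. The function $\lambda_D$ is concave and continuous on $[0,1]$. Whenever $2\ell_n/n^D\to p$, the number of matchings with $\ell_n$ edges in the torus of side $n$ is $\exp\left((\lambda_D(p)+o(1))n^D\right)$.

For a finite nonempty $\Lambda\subset\ZZ^D$, let $C(\Lambda,\ell)$ be the number of matchings with $\ell$ edges in the subgraph induced by $\Lambda$. Federbush and Friedland~\cite[Conjecture~2.1]{FF} conjectured that
$$
\limsup_{i\to\infty}\frac{\ln C(\Lambda_i,\ell_i)}{|\Lambda_i|}\le\lambda_D(p)\qquad\mbox{whenever }\frac{2\ell_i}{|\Lambda_i|}\to p.
$$
They proved this for $D=1$, and assumed it in deriving recursive upper bounds on $\lambda_D(p)$. Chessboard estimates for monomer-dimer systems are well known (see, for example,~\cite{SS}), but we have not seen it noted that they settle this conjecture. By the continuity of $\lambda_D$, the conjecture follows from the next theorem.

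\begin{theorem}
\label{thm:FF}
For every finite nonempty $\Lambda\subset\ZZ^D$ and every integer $0\le\ell\le|\Lambda|/2$,
$$
\ln C(\Lambda,\ell)\le|\Lambda|\,\lambda_D(2\ell/|\Lambda|).
$$
\end{theorem}
\begin{proof}
Let $Q=\{0,1\}$, where the state $1$ marks a link occupied by a dimer, and fix $t>0$. Let $W$ equal $t$ if all of its arguments are $0$, equal $1$ if exactly one of them is $1$, and vanish otherwise. Let $W'$ equal $1$ if all of its arguments are $0$, and vanish otherwise. Both weights are symmetric, and $Z^{\rm c}(W')=1$.

For large even $n$, translate $\Lambda$ into the interior of $[n]^D$. Use the weight $W$ on $\Lambda$ and $W'$ elsewhere. Theorem~\ref{thm:chess} gives
$$
C(\Lambda,\ell)\,t^{|\Lambda|-2\ell}\le Z^{\rm c}(W)^{|\Lambda|/n^D}.
$$
Now $Z^{\rm c}(W)$ is the generating function of the matchings of the torus, with weight $t$ for each uncovered site. It is a polynomial in $t$ with at most $n^D$ terms. Put $p=2\ell/|\Lambda|$ and let $n\to\infty$. By Hammersley's results,
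$$
\frac{\ln C(\Lambda,\ell)}{|\Lambda|}\le\max_{0\le p'\le1}\left(\lambda_D(p')+(p-p')\ln t\right).
$$
Since $\lambda_D$ is concave and continuous, the infimum of the right side over $t>0$ is $\lambda_D(p)$.
\end{proof}

\end{document}
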